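\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\bDD}{\underline{\mathcal D}}
\newcommand{\gDD}{\underline{\mathcal D}^{\Gamma}}
\newcommand{\be}{\underline{e}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\md}{\mathfrak d}
\newcommand{\dd}{\partial}
\newcommand{\ine}{\triangleleft}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title[Realisations of kernels]{A short proof of the realisation theorem for kernels with Lie-commuting and iterative operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrowolski and Le\'on S\'anchez proved that, for a Jacobi-associative commutation system $\Gamma$, a separable $\gDD$-kernel of length $2r$ has a principal realisation whenever its minimal-separable leaders have length at most $r$. We give a short and self-contained proof, under the same hypotheses and in every characteristic. We extend the operators freely by one level and solve a triangular subsystem of the commutation relations. Identities of Bianchi type then force the remaining relations.
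\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the differential algebra of Ritt \cite{Ritt} and Kolchin \cite{Kolchin}, a system of differential equations is regarded as a system of polynomial equations in the derivatives of the unknowns. The same can be done for the higher derivations of Hasse and Schmidt \cite{HS}. It can also be done for the operators of Moosa and Scanlon \cite{MS11,MS14}, which are the co-ordinates of a homomorphism into a finite-dimensional algebra. In each setting one wants to know when an algebraic solution, given up to some finite order, can be continued to all orders.

\smallskip

A solution up to finite order is called a \emph{kernel}, and a continuation is called a \emph{realisation}. For one derivation these notions were studied by Lando \cite{Lando} and Cohn \cite{Cohn}. For several commuting derivations, cross-derivatives may obstruct the continuation. Pierce \cite[Theorem 4.3]{Pierce} showed that no obstruction appears beyond twice the order of the minimal leaders. Gustavson and Le\'on S\'anchez \cite{GLS} later refined his criterion in characteristic zero.

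\smallskip

Dobrowolski and Le\'on S\'anchez \cite{DLS} carried Pierce's theorem over to operators that come from a pair $\bDD$ of local algebras and obey a \emph{Jacobi-associative} system $\Gamma$ of commutation rules. Their setting covers
\begin{itemize}
\item derivations with prescribed Lie brackets \cite{Yaffe},
\item truncated iterative Hasse-Schmidt derivations and $\mathfrak g$-derivations \cite{HK}, and
\item commuting operators attached to a local algebra \cite{Burton}.
\end{itemize}
Their main result \cite[Theorem 5.20]{DLS} says that a separable $\gDD$-kernel of length $2r$ has a principal realisation if its minimal-separable leaders have length at most $r$. Their construction of a model companion rests on it. Gogolok \cite{Gogolok} has since given another general approach to model companions, but it does not cover several commuting derivations in characteristic zero.

\smallskip

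The proof in \cite{DLS} has two long parts. The first builds a universal vector space with $\Gamma$-commuting operators and establishes recursive identities for the error made in reordering a word of operators \cite[Definition 5.3 and Lemmas 5.4--5.6]{DLS}. The second uses these error terms to correct a prolongation by successive specialisations, each requiring a case analysis of cross-derivatives \cite[Claims 5.21 and 5.26]{DLS}.

\smallskip

In this paper we reprove the theorem (Theorem \ref{main}) without the universal vector space, without computing any error term, and with a single substitution at each level. We work directly with the \emph{defects}, which measure the failure of the commutation rules. If the defects vanish at one level, then at the next level they satisfy three short identities (Lemma \ref{bianchi}). For Lie-type operators these say that the defects $b_{ij}$ attached to a given derivative satisfy $b_{ij}+b_{jk}+b_{ki}=0$. So it is enough that they vanish along the edges of a connected graph. We obtain some edges by solving a triangular system, and the others from Hensel's lemma.

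\smallskip

Several ingredients come from earlier work. The induction along a ranking, and the comparison of two leaders through a third direction, are Pierce's \cite{Pierce} (see also \cite[\S3]{GLS}); they are close to the criteria of Rosenfeld \cite{Rosenfeld} and Buchberger \cite{Buchberger}. Viewing a commutation rule as an equality of two homomorphisms is taken from \cite[\S3]{DLS}. The calculation in Lemma \ref{bianchi} is essentially the one by which the Jacobi-associative conditions are found in \cite[\S4]{DLS}. Imposing some relations by definition and deducing the others from the Jacobi identity is the method of a standard proof of the Poincar\'e-Birkhoff-Witt theorem \cite[\S17.4]{Humphreys}. Treating obstructions as cocycles is familiar from formal integrability \cite{Spencer}. Our contribution is the way these are combined, and the proof quotes no result from these sources.

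\smallskip

Sections \ref{sec2} and \ref{sec3} contain the definitions and four lemmas on operators. Section \ref{sec4} treats kernels and proves the theorem, and Section \ref{sec5} records two by-products.

\smallskip

\noindent{\bf Conventions.} We fix a field $\kk$ of any characteristic. All rings are commutative unital $\kk$-algebras, and homomorphisms and tensor products are over $\kk$.

\section{Preliminaries and notation}\label{sec2}

By a \emph{local algebra} we mean a finite-dimensional local $\kk$-algebra $\cA$ with residue field $\kk$. Nonzero quotients and tensor products of local algebras are again local algebras. For a ring $R$ put $\cA(R)=\cA\otimes R$. The residue map $\cA(R)\to R$ has nilpotent kernel, so an element with invertible residue is invertible. For a subring $E\leq R$, an \emph{$\cA$-operator} is a homomorphism $e:E\to\cA(R)$ such that $e(x)$ has residue $x$ for all $x\in E$.

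\begin{lemma}\label{hensel}
Let $E\leq E(z)$ be subfields of a ring $R$, and let $e:E\to\cA(R)$ be an $\cA$-operator.
\begin{enumerate}
\item[(i)] If $z$ is transcendental over $E$, then $e$ extends to an operator $E(z)\to\cA(R)$ sending $z$ to any prescribed element with residue $z$.
\item[(ii)] If $z$ is separably algebraic over $E$, then $e$ extends in exactly one way to an operator $E(z)\to\cA(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The resulting homomorphism on $E[z]$ sends nonzero elements to units.

(ii) Let $f$ be the minimal polynomial of $z$, and let $f^e$ be obtained by applying $e$ to its coefficients. Extensions correspond to roots of $f^e$ with residue $z$. Since $f'(z)$ is a unit, Hensel's lemma for a nilpotent ideal gives exactly one such root.
\end{proof}

From now on we fix local algebras $\bDD=(\DD_1,\DD_2)$ with maximal ideals $\mm_1,\mm_2$. Each $\DD_u$ comes with a \emph{ranked basis}. This consists of $1$ followed by elements $(\epsilon_i)_{i\in\md_u}$ that lift bases of $\mm_u/\mm_u^2,\ \mm_u^2/\mm_u^3,\dots$, in this order. The elements of the disjoint union $\md=\md_1\cup\md_2$ are called \emph{letters}. Those in $\md_1$ are of \emph{Lie type}, and those in $\md_2$ are of \emph{HS type}. We order each $\md_u$ as the basis is ordered, and place $\md_2$ below $\md_1$. For $i\in\md_u$, the $\epsilon_p$ with $i<p\in\md_u$ span an ideal of $\DD_u$. We write $\DD_{\leq i}$ for the quotient by this ideal.

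A \emph{$\bDD$-operator} $\be:E\to\bDD(R)$ is a pair of $\DD_u$-operators
\[
e_u:E\to\DD_u(R),\qquad e_u(x)=1\otimes x+\sum_{i\in\md_u}\epsilon_i\otimes\dd_ix\qquad(u=1,2).
\]
If $E=R$ is a field, we speak of a \emph{$\bDD$-field}. The maps $\dd_i$ are additive and satisfy
\begin{equation}\label{leibniz}
\dd_i(xy)=\dd_i(x)\,y+x\,\dd_i(y)+\sum_{p,q\in\md}\alpha_i^{pq}\,\dd_p(x)\,\dd_q(y).
\end{equation}
Here $\alpha_i^{pq}$ is the coefficient of $\epsilon_i$ in $\epsilon_p\epsilon_q$ if $i,p,q$ have the same type, and is $0$ otherwise.

\begin{lemma}\label{triangular}
Let $K\leq E=K(G)\leq E(z)$ be subfields of a ring $R$, with $z$ separably algebraic over $E$. Let $\be:E(z)\to\bDD(R)$ be an operator with $\be(K)\subseteq\bDD(K)$. Then $\dd_iz$ lies in the ring $R'$ generated by $E(z)$ and the elements $\dd_jg$ with $j\leq i$ and $g\in G$.
\end{lemma}
\begin{proof}
The induced operator $\bar e:E(z)\to\DD_{\leq i}(R)$ maps $K[G]$ into $\DD_{\leq i}(R')$. Nonzero elements go to units of that ring, so $\bar e$ maps $E$ into it as well. By Lemma~\ref{hensel}(ii), $\bar e|_E$ extends to an operator $E(z)\to\DD_{\leq i}(R')$. By uniqueness over $R$, this extension is $\bar e$.
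\end{proof}

\section{Lie-Hasse-Schmidt commutativity}\label{sec3}

\subsection{Commutation systems}

Fix a $\bDD$-field $K$. All operators below extend those of $K$. Call $q\in\md_1$ \emph{null} if $\epsilon_q\mm_1=0$; in that case $\alpha_i^{pq}=0$ for all $i,p$.

\begin{definition}\label{system}
A \emph{commutation system} $\Gamma$ (of Lie-Hasse-Schmidt type) is a family $(c_\ell^{ij})_{i,j,\ell\in\md}$ in $K$ with the following properties.
\begin{enumerate}
\item If $c_\ell^{ij}\neq0$, then $i,j,\ell$ have the same type. If this type is Lie, then $i$ and $j$ are null.
\item The linear maps $r_u:\DD_u\to\DD_u\otimes\DD_u\otimes K$ given by $r_u(1)=1$ and
\begin{align*}
r_1(\epsilon_\ell)&=\epsilon_\ell\otimes1\otimes1+\sum_{i,j\in\md_1}\epsilon_i\otimes\epsilon_j\otimes c_\ell^{ij},\\
r_2(\epsilon_\ell)&=\epsilon_\ell\otimes1\otimes1+1\otimes\epsilon_\ell\otimes1+\sum_{i,j\in\md_2}\epsilon_i\otimes\epsilon_j\otimes c_\ell^{ij}
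\end{align*}
are algebra homomorphisms.
\end{enumerate}
\end{definition}

Put $\chi_{ij}=0$ if $i$ and $j$ are both of HS type, and $\chi_{ij}=1$ otherwise. Define
\[
C_{ij}=\sum_\ell c_\ell^{ij}\dd_\ell,\qquad B_{ij}=\dd_i\dd_j-\chi_{ij}\dd_j\dd_i-C_{ij}.
\]
We call the additive maps $B_{ij}$ the \emph{defects}. The operators \emph{$\Gamma$-commute} on a set if all defects vanish on it. A \emph{$\gDD$-field} is a $\bDD$-field on which they do so, and we assume that $K$ is one.

This is the co-ordinate form of $\Gamma$-commutativity used in \cite[Lemma 4.16 and \S5]{DLS}. In that paper the coefficients lie in a fixed $\bDD$-subfield of $K$, and the first two tensor factors of $r_1$ are written in the other order. Neither point affects anything below.

We write $\cyc$ for the sum over the three cyclic permutations of $(i,j,k)$. The next definition is \cite[Definition 4.17 and Remark 4.18]{DLS}.

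\begin{definition}
$\Gamma$ is \emph{Jacobi-associative} if the following hold.
\begin{enumerate}
\item[(J1)] $c_\ell^{ij}=-c_\ell^{ji}$ for $i,j,\ell\in\md_1$.
\item[(J2)] $\cyc\bigl(\dd_i(c_h^{jk})-\sum_\ell c_\ell^{jk}c_h^{\ell i}\bigr)=0$ for $i,j,k,h\in\md_1$.
\item[(J3)] For $i,j,k\in\md_1$, the elements $A_{q\ell}=\cyc\sum_p\alpha_i^{pq}\dd_p(c_\ell^{jk})$, where $q,\ell\in\md_1$, satisfy $A_{qq}=0$ and $A_{q\ell}=-A_{\ell q}$.
\item[(A)] For $i,j,k,h\in\md_2$,
\[
\dd_i(c_h^{jk})+\sum_\ell c_\ell^{jk}c_h^{i\ell}+\sum_{\ell,p,q}\alpha_i^{pq}\dd_p(c_\ell^{jk})c_h^{q\ell}=\sum_\ell c_\ell^{ij}c_h^{\ell k}.
\]
\item[(M)] $\dd_i(c_\ell^{jk})=0$ whenever $i$ and $\ell$ have different types.
\end{enumerate}
\end{definition}

By (J1), $B_{ij}=-B_{ji}$ whenever $\chi_{ij}=1$.

\subsection{Two properties of the defects}

In this subsection $K\leq E_0\leq E_1\leq E_2$ are subfields of a ring $R$, and $\be:E_2\to\bDD(R)$ is an operator with $\dd_iE_0\subseteq E_1$ and $\dd_iE_1\subseteq E_2$ for all $i$. Thus the defects are maps $E_1\to R$.

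\begin{lemma}\label{equaliser}
For $i\in\md_u$ and $j\in\md_v$, the set
\[
Z_{ij}=\{x\in E_1:\ B_{pq}x=0\text{ for all }p\in\md_u,\ q\in\md_v\text{ with }p\leq i,\ q\leq j\}
\]
is a field. It contains every element of $E_1$ that is separably algebraic over it.
\end{lemma}
\begin{proof}
Put $\epsilon_0=1$ and $\dd_0=\mathrm{id}$. With $p\in\md_u\cup\{0\}$ and $q\in\md_v\cup\{0\}$, define maps $E_1\to\DD_u\otimes\DD_v\otimes R$ by
\[
\Phi(x)=\sum_{p,q}\epsilon_p\otimes\epsilon_q\otimes\dd_p\dd_qx,\qquad
\Psi(x)=\Phi(x)-\sum_{p,q\neq0}\epsilon_p\otimes\epsilon_q\otimes B_{pq}x.
\]
Up to the order of the tensor factors, $\Phi$ is $(\mathrm{id}\otimes e_u)\circ e_v$, so it is a homomorphism. Letting $\ell$ range over $\md_u\cup\{0\}$, we have
\[
\Psi(x)=
\begin{cases}
\sum_{p,q}\epsilon_p\otimes\epsilon_q\otimes\dd_q\dd_px&\text{if }u\neq v,\\[2pt]
\sum_\ell r_1(\epsilon_\ell)\cdot(1\otimes e_1(\dd_\ell x))&\text{if }u=v=1,\\[2pt]
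\sum_\ell r_2(\epsilon_\ell)\cdot(1\otimes1\otimes\dd_\ell x)&\text{if }u=v=2.
\end{cases}
\]
The middle line uses that $q$ is null when $c_\ell^{pq}\neq0$. In each case $\Psi$ is $e_u$ followed by a homomorphism. Hence $\Phi$ and $\Psi$ induce two $(\DD_{\leq i}\otimes\DD_{\leq j})$-operators on $E_1$, and $Z_{ij}$ is the set on which these agree. So $Z_{ij}$ is a field, and the last assertion is the uniqueness in Lemma \ref{hensel}(ii).
\end{proof}

The following identities are our only use of (J2), (J3), (A) and (M). The letters $i,j,k$ need not be distinct.

\begin{lemma}\label{bianchi}
Assume that $\Gamma$ is Jacobi-associative and that all defects vanish at $x\in E_0$.
\begin{enumerate}
\item[(a)] If at most one of $i,j,k$ is of HS type, then $B_{ij}\dd_kx+B_{jk}\dd_ix+B_{ki}\dd_jx=0$.
\item[(b)] If $i,j$ are of HS type and $k$ is of Lie type, then $B_{ij}\dd_kx=B_{ik}\dd_jx$.
\item[(c)] If $i,j,k$ are of HS type, then $B_{ij}\dd_kx=0$.
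\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{leibniz},
\begin{equation}\label{expand}
\dd_iC_{jk}x=\sum_\ell\dd_i(c_\ell^{jk})\,\dd_\ell x+\sum_\ell c_\ell^{jk}\,\dd_i\dd_\ell x+\sum_{\ell,p,q}\alpha_i^{pq}\dd_p(c_\ell^{jk})\,\dd_q\dd_\ell x.
\end{equation}
It follows that
\begin{equation}\label{mixed}
\dd_iC_{jk}x=C_{jk}\dd_ix\quad\text{unless $i,j,k$ all have the same type.}
\end{equation}
Indeed, $C_{jk}=0$ if $j$ and $k$ have different types. Otherwise (M) removes the first and third sums in \eqref{expand}, and $\dd_i\dd_\ell x=\dd_\ell\dd_ix$ in the second.

\smallskip

(a) We have $\cyc[\dd_j,\dd_k]\dd_ix=\cyc\dd_i[\dd_j,\dd_k]x$ and $[\dd_j,\dd_k]x=C_{jk}x$. So the sum in question is $\cyc(\dd_iC_{jk}x-C_{jk}\dd_ix)$. If one letter is of HS type, this is zero by \eqref{mixed}. Otherwise, by \eqref{expand} and $[\dd_i,\dd_\ell]x=C_{i\ell}x$, it equals
\[
\sum_h\cyc\Bigl(\dd_i(c_h^{jk})+\sum_\ell c_\ell^{jk}c_h^{i\ell}\Bigr)\dd_hx+\sum_{q,\ell}A_{q\ell}\,\dd_q\dd_\ell x.
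\]
The first sum vanishes by (J1) and (J2). By (J3), the second is $\sum_{q<\ell}A_{q\ell}C_{q\ell}x$. This vanishes too, because $A_{q\ell}=0$ if $q$ is null and $C_{q\ell}=0$ if it is not.

\smallskip

(b) Using $\dd_j\dd_kx=\dd_k\dd_jx$, then \eqref{mixed}, and then $C_{ij}x=\dd_i\dd_jx$, we get
\[
B_{ij}\dd_kx=\dd_i\dd_k\dd_jx-C_{ij}\dd_kx=\dd_i\dd_k\dd_jx-\dd_k\dd_i\dd_jx=B_{ik}\dd_jx.
\]

(c) Here $B_{ij}\dd_kx=\dd_iC_{jk}x-C_{ij}\dd_kx$. Expand by \eqref{expand} and replace each product $\dd_q\dd_\ell x$ by $C_{q\ell}x$. The resulting coefficient of $\dd_hx$ is the difference of the two sides of (A).
\end{proof}

\section{$\bDD$-kernels}\label{sec4}

\subsection{Definitions and notation}

Fix $n\geq1$, and let $\md^{\leq s}$ be the set of words of length at most $s$ in the alphabet $\md$.

\begin{definition}
A \emph{$\gDD$-kernel of length $s\geq2$} over $K$ is a field
\[
L_s=K(a_t^\xi:\ \xi\in\md^{\leq s},\ 1\leq t\leq n)
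\]
with an operator $\be:L_{s-1}\to\bDD(L_s)$ such that $\dd_ia_t^\xi=a_t^{(i,\xi)}$ for $|\xi|<s$, and such that the operators $\Gamma$-commute on $L_{s-2}$. Here $L_d$ is the field generated over $K$ by the $a_t^\xi$ with $|\xi|\leq d$.
\end{definition}

Note that $\dd_iL_{d-1}\subseteq L_d$ for $1\leq d\leq s$. A \emph{prolongation} of $L_s$ is a longer $\gDD$-kernel with the same $a_t^\xi$ for $|\xi|\leq s$.

An \emph{index} $\mu$ is a finite multiset of letters together with a label $t\in\{1,\dots,n\}$. Letters are always counted with multiplicity. The \emph{length} $|\mu|$ is the number of letters, and $\mu\pm i$ is obtained by adding or removing one copy of $i$. We write $\nu\leq\mu$ if the labels agree and $\nu$ is a sub-multiset of $\mu$. The \emph{ranking} $\ine$ is the total order that compares lengths first, then labels, and then, lexicographically, the multiplicities of the letters from the greatest letter to the least. It satisfies
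\begin{equation}\label{ranking}
\tau\ine\nu\ \text{ and }\ j\leq i\quad\Longrightarrow\quad\tau+j\ine\nu+i.
\end{equation}

An index is \emph{normal} if it has at most one letter of HS type. For normal $\mu$ with label $t$ and $|\mu|\leq s$, put $a_\mu=a_t^\xi$, where $\xi$ lists the letters of $\mu$ in non-increasing order. \emph{If $\mu$ is not normal, put $a_\mu=0$.} Finally, let $L_{\ine\mu}=K(a_\nu:\nu\ine\mu)$.

\begin{definition}
An index $\mu$ with $|\mu|\leq s$ is \emph{free} if $a_\mu$ is transcendental over $L_{\ine\mu}$. It is \emph{bound} if $a_\mu$ is separably algebraic over $L_{\ine\mu}$; in particular, every non-normal index is bound.

A \emph{separable leader} is a bound normal index. It is a \emph{minimal-separable leader} if it is $\leq$-minimal among separable leaders. An \emph{inseparable leader} is an index that is neither free nor bound. The kernel $L_s$ is \emph{separable} if it has no inseparable leader of length $s$.
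\end{definition}

The normal indices, the two orders on them, and the leaders are those of \cite[\S5.1]{DLS}. Prolonging a kernel does not change the status of an index of length at most $s$.

\begin{lemma}\label{basic}
Let $L_s$ be a $\gDD$-kernel, let $|\nu|<s$, and let $i\in\md$.
\begin{enumerate}
\item[(i)] $L_d=K(a_\mu:|\mu|\leq d)$ for $d\leq s$, and $\dd_ia_\nu-a_{\nu+i}\in L_{|\nu|}$.
\item[(ii)] If $\nu$ is bound, then so is $\nu+i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $V_d$ be the $K$-linear span of the $a_t^\xi$ with $|\xi|\leq d$. By \eqref{leibniz}, each operator maps $V_{d-1}$ into $V_d$. So, for a word $\xi=(\eta,p,q,\zeta)$ of length $d\leq s$, applying the operators listed in $\eta$ to the equality $B_{pq}a_t^\zeta=0$ gives
\[
a_t^{(\eta,p,q,\zeta)}\equiv\chi_{pq}\,a_t^{(\eta,q,p,\zeta)}\pmod{V_{d-1}}.
\]
Sorting the word, we obtain $a_t^\xi\equiv a_\mu\pmod{V_{d-1}}$, where $\mu$ consists of the letters of $\xi$ and the label $t$. If $\mu$ is not normal, this holds because two letters of HS type become adjacent. Both assertions follow.

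(ii) By Lemma \ref{triangular}, $\dd_ia_\nu$ lies in the ring generated by $L_{|\nu|}$ and the $\dd_ja_\tau$ with $j\leq i$ and $\tau\ine\nu$. By (i) and \eqref{ranking}, all of these lie in $L_{\ine\nu+i}$. By (i) again, $a_{\nu+i}\in L_{\ine\nu+i}$.
\end{proof}

\subsection{Realisations of $\gDD$-kernels}

A \emph{regular realisation} of $L_s$ is a $\gDD$-field $L\geq L_s$ whose operators extend those of the kernel, and which is generated over $K$, as a $\bDD$-field, by $a_1^\emptyset,\dots,a_n^\emptyset$. Leaders of every length are defined in $L$ as above. The realisation is \emph{principal} if $L$ and $L_s$ have the same minimal-separable leaders and the same inseparable leaders.

\begin{theorem}[{\cite[Theorem 5.20]{DLS}}]\label{main}
Let $\Gamma$ be Jacobi-associative and let $r\geq1$. Every separable $\gDD$-kernel $L_{2r}$ over $K$ whose minimal-separable leaders are those of $L_r$ admits a principal realisation.
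\end{theorem}

\begin{proof}
Let $s\geq2r$, and let $L_s$ be a separable $\gDD$-kernel whose minimal-separable leaders have length at most $r$. We construct a prolongation $L_{s+1}$ with no inseparable leader and no minimal-separable leader of length $s+1$. The construction can then be repeated, and the union of the chain starting at $L_{2r}$ is a principal realisation.

Below, $\mu$ always denotes an index of length $s+1\geq3$. As $L_s$ is separable, $\mu-i$ is free or bound for each letter $i$ of $\mu$.

\medskip

\noindent{\bf Step 1. Extending the operators.}
Let $R$ be the polynomial ring over $L_s$ in variables $Y_{i,\nu}$, where $i\in\md$ and $\nu$ is free of length $s$. Give $Y_{i,\nu}$ the \emph{rank} $\nu+i$, and let $R_{\ine\mu}$ be the $L_s$-algebra generated by the variables of rank $\ine\mu$. Adjoin the $a_\nu$ with $|\nu|=s$ to $L_{s-1}$ in increasing order. By Lemmas \ref{hensel} and \ref{basic}(i), $\be$ extends to an operator $L_s\to\bDD(R)$ with $\dd_ia_\nu=Y_{i,\nu}$ for free $\nu$ of length $s$. By Lemma \ref{triangular}, \eqref{ranking} and induction on $\nu$,
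\begin{equation}\label{lower}
\dd_ia_\nu\in R_{\ine\nu+i}\quad\text{if $\nu$ is bound of length $s$.}
\end{equation}
When $\mu$ contains $i,j$ (counted with multiplicity), put
\[
b_{ij}^\mu=B_{ij}\,a_{\mu-i-j}.
\]
The operators map $L_{s-1}$ into $L_s$, so Lemma \ref{basic}(i) gives
\begin{equation}\label{top}
b_{ij}^\mu\in\dd_ia_{\mu-i}-\chi_{ij}\,\dd_ja_{\mu-j}+L_s.
\end{equation}

\medskip

\noindent{\bf Step 2. Solving a triangular system.}
Call $\mu$ \emph{new} if $\mu-i$ is free for all letters $i$ of $\mu$. Choose a letter $p=p(\mu)$ of each $\mu$, in such a way that $\mu-p$ is bound if $\mu$ is not new. For new $\mu$ put $X_\mu=Y_{p,\mu-p}$, and let
\[
S=L_s[X_\mu:\mu\text{ new}].
\]
Every other variable has the form $Y_{i,\mu-i}$ with $i\neq p=p(\mu)$. By \eqref{lower} and \eqref{top}, the difference $Y_{i,\mu-i}-b_{ip}^\mu$ lies in $L_s[X_\mu]$ if $\mu$ is new, and in $R_{\ine\mu}$ otherwise. Hence the rule
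\[
\varphi(Y_{i,\mu-i})=\varphi(Y_{i,\mu-i}-b_{ip}^\mu)
\]
defines, by recursion on rank, an $S$-algebra homomorphism $\varphi:R\to S$. Replace $\be$ by its composite with $\varphi$. This is an operator $L_s\to\bDD(S)$, unchanged on $L_{s-1}$, and for it
\begin{equation}\label{imposed}
b_{ip}^\mu=0\quad\text{whenever $i\neq p=p(\mu)$ and $\mu-i$ is free.}
\end{equation}

\medskip

\noindent{\bf Step 3. The remaining relations.}

\begin{claim}\label{allzero}
All the $b_{ij}^\mu$ are now zero.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\mu$ with respect to $\ine$. Write $b_{ij}=b_{ij}^\mu$ and $p=p(\mu)$. We apply Lemmas \ref{equaliser} and \ref{bianchi} to the tower $L_{s-2}\leq L_{s-1}\leq L_s\leq S$.

First,
\begin{equation}\label{boundzero}
b_{ij}=0\quad\text{if $\mu-i-j$ is bound.}
\end{equation}
Indeed, the field $Z_{ij}$ contains $L_{s-2}$. By \eqref{ranking} and the induction hypothesis, it also contains $a_\tau$ for every $\tau\ine\mu-i-j$ of length $s-1$. So it contains $L_{\ine\mu-i-j}$, and therefore $a_{\mu-i-j}$.

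Next, suppose that $\mu$ contains $i,j,k$, and let $x=a_{\mu-i-j-k}\in L_{s-2}$. The defects vanish on $L_{s-2}$, and $\dd_kx-a_{\mu-i-j}\in L_{s-2}$ by Lemma \ref{basic}(i). Thus $B_{ij}\dd_kx=b_{ij}$, and likewise after permuting $i,j,k$. Lemma \ref{bianchi} now reads
\begin{align}
b_{ij}+b_{jk}+b_{ki}&=0&&\text{if at most one of $i,j,k$ is of HS type,}\tag{a}\\
b_{ij}&=b_{ik}&&\text{if $i,j$ are of HS type and $k$ is of Lie type,}\tag{b}\\
b_{ij}&=0&&\text{if $i,j,k$ are of HS type.}\tag{c}
\end{align}
Recall also that $b_{ij}=-b_{ji}$ when $\chi_{ij}=1$.

\smallskip

\noindent{\bf Case 1.} \emph{$\mu$ is normal.}
If $\mu$ contains $i$ twice, then it contains $i,i,k$ for some $k$, and (a) gives $b_{ii}=0$. Put $b_{ii}=0$ also for letters that occur only once. Then $b_{ij}=b_{ik}+b_{kj}$ for all letters $i,j,k$ of $\mu$. So it is enough to show that $b_{ip}=0$ for each letter $i\neq p$.

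If $\mu-i$ is free, this is \eqref{imposed}. Otherwise both $\mu-i$ and $\mu-p$ are separable leaders. Choose minimal-separable leaders $\beta\leq\mu-i$ and $\gamma\leq\mu-p$. Since $|\beta|+|\gamma|\leq2r<|\mu|$, there is a letter $k$ with $\beta,\gamma\leq\mu-k$. If $k\neq i$, then $\beta\leq\mu-i-k$, so $b_{ik}=0$ by Lemma \ref{basic}(ii) and \eqref{boundzero}. If $k=i$, then $b_{ik}=0$ as well. In the same way $b_{kp}=0$. Hence $b_{ip}=b_{ik}+b_{kp}=0$.

\smallskip

\noindent{\bf Case 2.} \emph{$\mu$ has exactly two letters of HS type.}
If $i$ and $j$ are of Lie type, then $\mu-i-j$ is not normal, so $b_{ij}=0$. By antisymmetry, it remains to treat $b_{ij}$ for a fixed $i$ of HS type. By (b), its value is the same for all letters $j$ of $\mu-i$, so we need only one $j$ for which it vanishes.

Suppose that $\mu-i$ is free. Removing a letter of Lie type from $\mu$ leaves a non-normal index, so $\mu$ is not new. Thus $p\neq i$, and \eqref{imposed} applies. Suppose instead that $\mu-i$ is bound. Then it is a separable leader of length $s>r$, so it is not minimal. By Lemma \ref{basic}(ii), some $\mu-i-j$ is bound, and \eqref{boundzero} applies.

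\smallskip

\noindent{\bf Case 3.} \emph{$\mu$ has at least three letters of HS type.}
If $i$ and $j$ are both of HS type, use (c). Otherwise $\mu-i-j$ is not normal, so $b_{ij}=0$.
\end{proof}

\noindent{\bf Step 4. Conclusion.}
Let $L_{s+1}$ be the fraction field of $S$, and put $a_t^{(i,\xi)}=\dd_ia_t^\xi$ for $|\xi|=s$. These elements include the $X_\mu$, so they generate $L_{s+1}$ over $L_s$. By Claim \ref{allzero} and Lemma \ref{basic}(i), each field $Z_{ij}$ contains a set of generators of $L_{s-1}$. Hence the operators $\Gamma$-commute on $L_{s-1}$, and $L_{s+1}$ is a prolongation of $L_s$.

If $\mu$ is not new, then some $\mu-i$ is bound. So $\mu$ is bound by Lemma \ref{basic}(ii), and it is not a minimal-separable leader. In particular, every free $\mu$ is new. The transcendence degree of $L_{s+1}/L_s$ is the number of new $\mu$ by construction, and it is the number of free $\mu$ by Lemma \ref{basic}(i). Therefore every new $\mu$ is free. So $L_{s+1}$ has no inseparable leader and no minimal-separable leader of length $s+1$, as required.
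\end{proof}

\section{Further remarks}\label{sec5}

\begin{remark}
The realisation constructed above is purely transcendental over $L_{2r}$, with the elements $X_\mu$ from all levels as a transcendence basis. This property is needed for the results on large fields in \cite[\S7]{DLS}.
\end{remark}

\begin{remark}
Apart from ensuring $s\geq2$, the inequality $s\geq2r$ was used only once in Case 1 and once in Case 2. The same proof therefore gives a principal realisation of any separable $\gDD$-kernel of length $s\geq2$, with $\Gamma$ Jacobi-associative, that satisfies the following two conditions:
\begin{enumerate}
\item every minimal-separable leader has length less than $s$;
\item if two minimal-separable leaders lie below a common normal index, then their least upper bound with respect to $\leq$ has length at most $s$.
\end{enumerate}
For commuting derivations in characteristic zero, a finer criterion of this kind is proved in \cite[\S3]{GLS}.
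\end{remark}

\end{document}
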